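\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\k{\Bbbk}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\I{\mathbb I}
\def\F{\mathbb F}
\def\B{\mathfrak B}
\def\m{\mathfrak m}
\def\Oc{\mathcal O}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cZ{\mathcal Z}
\def\bA{\mathbf A}
\def\bD{\mathbf D}
\def\bE{\mathbf E}
\def\bH{\mathbf H}
\def\bX{\mathbf X}
\def\Gh{\widehat\Gamma}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
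\newcommand\Rep{\operatorname{Rep}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hopf{\operatorname{Hopf}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\FP{\operatorname{FPdim}}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Deformations and degenerations of pointed Hopf algebras]{Deformations and degenerations of pointed Hopf algebras with abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The liftings of a Nichols algebra of diagonal type are known to be cocycle deformations of its bosonization. We prove an analogue for arbitrary families of Hopf algebras, with no condition on the coradical. In characteristic zero, the Hopf algebras that are Morita equivalent to a pointed one with abelian group form an open and closed subset of the variety of all Hopf algebras of dimension $n$. Each connected component of this subset lies in a single class for the relation generated by Drinfeld twists and cocycle deformations. Two further results hold in any characteristic. If the third cohomology of the Drinfeld double of $H$ vanishes, then every Hopf algebra near $H$ is a twist of a cocycle deformation of $H$. Every Morita class of finite-dimensional Hopf algebras is obtained from finitely many of its members by a cocycle deformation, a twist and a second cocycle deformation.
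\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general context}\label{subsec:context}
Let $\k$ be an algebraically closed field, of characteristic zero unless stated otherwise. The finite-dimensional pointed Hopf algebras with abelian group $\Gamma$ are classified. The associated graded Hopf algebra is a bosonization $\B(V)\#\k\Gamma$ \cite{Ang}, and the possible $V$ are listed in \cite{H-classif}. The liftings were computed for Cartan type $A$ in \cite{AAG}, extending \cite{AS}. In all types they are cocycle deformations of $\B(V)\#\k\Gamma$ \cite{AG}.

Liftings come in continuous families, so there may be infinitely many Hopf algebras of a given dimension, contrary to Kaplansky's tenth conjecture. Masuoka \cite{Ma} proposed to count Hopf algebras up to cocycle deformation instead. Etingof and Gelaki \cite{EG} showed that the number can still be infinite; their examples are Drinfeld twists of Hopf algebras $\Lambda(V)\#\k G$. It is therefore natural to allow both operations. We say that two Hopf algebras are \emph{twisting equivalent} if they are joined by a finite chain of isomorphisms, cocycle deformations $H\rightsquigarrow H_\sigma$ and twists $H\rightsquigarrow H^J$.

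Let $\Hopf_n$ be the affine variety of Hopf algebra structures on $\k^n$. Our guiding question is the following.
\begin{itemize}
\item[(Q)] Does each connected component of $\Hopf_n$ lie in one twisting class?
\end{itemize}
The lifting method only sees those deformations of $\B(V)\#\k\Gamma$ that remain pointed. A general deformation is neither pointed nor copointed, and it may in turn degenerate to a Hopf algebra about which nothing is known beforehand. We answer (Q) for every component that contains a pointed Hopf algebra with abelian group.

\subsection{The main result}
Let $\cP_n\subset\Hopf_n$ be the set of Hopf algebras that are Morita equivalent, see \S\ref{subsec:morita}, to a pointed Hopf algebra with abelian group. It contains the liftings of \cite{AS,AAG,AG} and their duals, and it is a union of twisting classes.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every $H\in\cP_n$ has an open neighbourhood in $\Hopf_n$ all of whose members are isomorphic to Hopf algebras of the form $(H_\sigma)^J$.
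\item[(b)] $\cP_n$ is open and closed in $\Hopf_n$.
\item[(c)] Each connected component of $\Hopf_n$ that meets $\cP_n$ lies in a single twisting class.
\end{enumerate}
\end{theorem}

The proof rests on the following criterion. Let $D(H)$ be the Drinfeld double of $H$ and set
\[
h^3(H)=\dim\Ext^3_{D(H)}(\k,\k).
\]

\begin{theorem}\label{thm:open}
Let $\k$ have any characteristic and let $H\in\Hopf_n$ satisfy $h^3(H)=0$. Then $H$ has an open neighbourhood in $\Hopf_n$ all of whose members are isomorphic to $(H_\sigma)^J$, for some cocycle $\sigma$ of $H$ and some twist $J$ of $H_\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:open} is proved in Section \ref{sec:open}. By Corollary \ref{cor:vanishing}, $h^3$ vanishes on $\cP_n$. This gives (a), and shows that $\cP_n$ and all the twisting classes contained in it are open. By Theorem \ref{thm:closed}, $h^3(H)=0$ also for $H$ in the closure of $\cP_n$. The neighbourhood of such an $H$ provided by Theorem \ref{thm:open} meets $\cP_n$, hence $H\in\cP_n$. This proves (b). A connected component that meets $\cP_n$ is thus contained in a disjoint union of open twisting classes, and (c) follows.
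\end{proof}

Our last result needs no cohomological hypothesis. It is proved in Section \ref{sec:morita}.

\begin{theorem}\label{thm:morita}
Let $\k$ have any characteristic and let $H$ be a finite-dimensional Hopf algebra. There are finitely many Hopf algebras $H_1,\dots,H_m$ such that every Hopf algebra Morita equivalent to $H$ is isomorphic to $\big(((H_i)_\sigma)^J\big)_\tau$ for some $i$, some cocycles $\sigma,\tau$ and some twist $J$.
\end{theorem}

\subsubsection{Applications}
By a \emph{Hopf filtration} we mean a finite filtration, ascending or descending, that is compatible with all the structure maps. Examples are the standard filtration of \cite{AC} and the filtration by the powers of a nilpotent Hopf ideal.

\begin{cor}\label{cor:filtration}
Let $H$ be a Hopf algebra of dimension $n$ with a Hopf filtration. Then $H\in\cP_n$ if and only if $\gr H\in\cP_n$. In this case $H\simeq((\gr H)_\sigma)^J$ for some $\sigma$ and $J$.
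\end{cor}

\pf
The point $\gr H$ lies in the closure of the $\GL_n$-orbit of $H$, and this closure is connected. Apply Theorem \ref{thm:main} (b), and then (a) at $\gr H$.
\epf

\begin{cor}\label{cor:kaplansky}
For each $n$, the number of twisting classes in $\Hopf_n$ is finite if and only if the number of Morita classes is finite. The Hopf algebras of dimension $n$ with $h^3=0$, which include $\cP_n$, fall into finitely many twisting classes.
\end{cor}

\pf
The first claim follows from Theorem \ref{thm:morita}. The classes in the second claim are disjoint open subsets of a Noetherian space, by Theorem \ref{thm:open}.
\epf

\subsubsection{Scope and earlier work}
We do not answer (Q) for all components, and we do not prove that the number of twisting classes in a given dimension is always finite. By Theorem \ref{thm:open}, both statements would follow from the vanishing of $h^3$ for all Hopf algebras in characteristic zero. We also do not treat non-abelian groups. For these a proof of generation in degree one was recently proposed in \cite{ASconj}, but our vanishing argument uses the diagonal braiding.

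The orbit of a semisimple and cosemisimple Hopf algebra is open, by \c Stefan \cite{St}. For rigidity of Nichols algebras inside a fixed braided category, see \cite{AKM,Me}. Mastnak and Witherspoon \cite{MW} relate infinitesimal deformations of $H$ to the cohomology of $H$, $H^*$ and $D(H)$ by a long exact sequence; Theorem \ref{thm:open} extends the resulting first-order statement to all orders. A criterion involving a third cohomology group, for Hopf algebras whose coradical is a subalgebra, is in \cite{AAM}. Morita equivalence was used in \cite{AA} to study Nichols algebras over basic Hopf algebras, and \cite{XH} is a recent study of Hopf algebras generated by their coradical. We do not use the main theorems of \cite{AAG,AG}. For a pointed Hopf algebra with its coradical filtration they are sharper than Corollary \ref{cor:filtration}, since no twist is needed there.

\section{Preliminaries}

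\subsection{Conventions}
We use Sweedler's notation $\Delta(a)=a_1\ot a_2$ and write $*$ for convolution. Our reference for tensor categories is \cite{EGNO}. We denote by $\Rep H$ the category of finite-dimensional $H$-modules and by $\cZ(\cC)$ the center of $\cC$, so that $\cZ(\Rep H)\simeq\Rep D(H)$. We regard $\Hopf_n$ also as a scheme, whose points over a commutative $\k$-algebra $S$ are the Hopf $S$-algebra structures on $S^n$.

\subsection{Cocycles and twists}
Let $H$ be a Hopf algebra, free of finite rank over a commutative ring. A \emph{cocycle} is an invertible $\sigma\in(H\ot H)^*$, and a \emph{twist} is an invertible $J\in H\ot H$, such that
\begin{align*}
\sigma(a_1,b_1)\sigma(a_2b_2,c)&=\sigma(b_1,c_1)\sigma(a,b_2c_2),\\
(J\ot1)(\Delta\ot\id)(J)&=(1\ot J)(\id\ot\Delta)(J).
\end{align*}
We do not require them to be normalized, as this can be achieved by a scalar factor. The Hopf algebra $H_\sigma$ is the coalgebra $H$ with product $m_\sigma=\sigma*m*\sigma^{-1}$. The Hopf algebra $H^J$ is the algebra $H$ with coproduct $J\Delta(\cdot)J^{-1}$. Two finite-dimensional Hopf algebras have tensor equivalent categories of comodules, respectively modules, if and only if they are cocycle deformations, respectively twists, of each other \cite{S}.

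\subsection{Algebras in tensor categories}\label{subsec:morita}
Let $\cC$ be a finite tensor category. An algebra $A$ in $\cC$ is \emph{simple} if it has exactly two ideals in $\cC$. It is \emph{exact} if $\cC_A$ is an exact module category.

\begin{theorem}[\cite{CST}; see \cite{SvO} for $\cC=\Rep H$]\label{thm:CST}
For an algebra $A$ in $\cC$ the following are equivalent: $A$ is exact; $A$ has no nonzero nilpotent ideal; $A$ is a finite product of simple algebras.
\end{theorem}

A tensor category is \emph{Morita equivalent} to $\cC$ if it is equivalent to the category of bimodules ${}_A\cC_A$ for some simple algebra $A$. This is an equivalence relation, and Morita equivalent categories have braided equivalent centers \cite[\S\S7.12, 8.5]{EGNO}. Two Hopf algebras are Morita equivalent if their categories of modules are. Twisting equivalent Hopf algebras are Morita equivalent. The number $h^3(H)$ depends only on the Morita class of $H$, and $h^3(H^*)=h^3(H)$.

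Let $I$ be the right adjoint of the forgetful functor $\cZ(\cC)\to\cC$. Then $I(\mathbf 1)$ is a commutative algebra, $I$ induces a tensor equivalence
\begin{align}\label{eq:induction}
\cC\simeq\cZ(\cC)_{I(\mathbf 1)},\qquad\text{and}\qquad \FP I(X)=\FP\cC\cdot\FP X;
\end{align}
see \cite[\S\S6.2, 8.8]{EGNO}. We need the following converse.

\begin{theorem}[\cite{SY}; see \cite{DMNO} for fusion categories]\label{thm:SY}
Let $\cB$ be a non-degenerate braided finite tensor category and let $A$ be a simple commutative algebra in $\cB$. Then $\cB_A$ is a finite tensor category, in which a module $M$ has Frobenius--Perron dimension $\FP M/\FP A$. If $(\FP A)^2=\FP\cB$, then $\cZ(\cB_A)\simeq\cB$.
\end{theorem}

\subsection{Nichols algebras of diagonal type}\label{subsec:nichols}
Let $\Gamma$ be a finite abelian group and $\I=\{1,\dots,\theta\}$. Let $V$ be a Yetter--Drinfeld module over $\k\Gamma$ with basis $x_i\in V_{g_i}^{\chi_i}$, $i\in\I$, such that $\dim\B(V)<\infty$. Let $(\alpha_i)_{i\in\I}$ be the canonical basis of $\Z^\theta$ and grade $\B(V)$ by $\deg x_i=\alpha_i$. For $\beta=\sum_i b_i\alpha_i$ we put $g_\beta=\prod_i g_i^{b_i}$ and $\chi_\beta=\prod_i\chi_i^{b_i}$. The scalar $q_{ii}=\chi_i(g_i)$ has order $N_i\geq2$, and $x_i$ generates a subalgebra $\k[x_i]/(x_i^{N_i})$.

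\begin{theorem}[\cite{Ang}]\label{thm:generation}
A finite-dimensional coradically graded pointed Hopf algebra with abelian group $\Gamma$ is of the form $\B(V)\#\k\Gamma$.
\end{theorem}

\begin{pro}[{\cite[Proposition 6.2]{AKM}}]\label{pro:AKM}
If $\beta$ is the degree of a minimal relation of $\B(V)$, then $(g_\beta,\chi_\beta)\neq(g_t,\chi_t)$ for all $t\in\I$.
\end{pro}

We recall from \cite{H-lusztig} the structure of $D(V):=D(\B(V)\#\k\Gamma)$. This algebra is $\Z^\theta$-graded and has a triangular decomposition
\[
D(V)=\B^+\ot\k[\Gamma\times\Gh]\ot\B^-.
\]
Here $\B^+=\B(V)$, and $\B^-\simeq\B(V)^{\mathrm{op}}$ is generated by elements $y_i$ of degree $-\alpha_i$. We have $x_iy_j-y_jx_i=\delta_{ij}(g_i-\chi_i)$. Conjugation by $(g,\gamma)\in\Gamma\times\Gh$ acts in degree $\beta$ by the scalar $\chi_\beta(g)\gamma(g_\beta)^{-1}$.

For each $i\in\I$ there is a \emph{reflection} $V'$ of $V$. It is a Yetter--Drinfeld module over $\k\Gamma$ with $\dim\B(V')<\infty$. Its basis elements are attached to the pairs $(g_{\alpha'_j},\chi_{\alpha'_j})$, where $\alpha_i'=-\alpha_i$ and $\alpha'_j\in\alpha_j+\N_0\alpha_i$ for $j\neq i$. We give them the degrees $\alpha'_j\in\Z^\theta$. The Lusztig isomorphism of \cite[\S6]{H-lusztig} then induces an isomorphism of augmented $\Z^\theta$-graded algebras
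\begin{align}\label{eq:lusztig}
D(V)\simeq D(V').
\end{align}
Since the root system is finite, some sequence of reflections carries the basis $\{\alpha_j\}$ to the basis $\{-\alpha_j\}$ \cite{HY}.

\section{The strategy}\label{sec:open}

\subsection{The main idea}
We try to write a deformation of $H$ as $(H_\sigma)^J$, one order at a time. At each step we lift $\sigma$ and $J$ arbitrarily and compare a coquasi-bialgebra with a quasi-bialgebra. The discrepancy is a single class in $\Ext^3_{D(H)}(\k,\k)$. In Section \ref{sec:vanishing} we show, using reflections, that this group is zero for $\B(V)\#\k\Gamma$. Vanishing of cohomology does not in general pass to limits. In Section \ref{sec:closed} we show that it does here, by taking the limit of the commutative algebra \eqref{eq:induction}.

In this section $\k$ has any characteristic.

\subsection{The Gerstenhaber--Schack complex}
For $p,q\geq0$ let $C^{p,q}=\Hom(H^{\ot p},H^{\ot q})$. Let $\partial^h:C^{p,q}\to C^{p+1,q}$ be the Hochschild differential, where $H^{\ot q}$ is a bimodule through the iterated coproduct. Let $\partial^c:C^{p,q}\to C^{p,q+1}$ be the Cartier differential, where $H^{\ot p}$ is a bicomodule through the iterated product $m^{(p)}$. On the two edges they read
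\begin{align*}
\partial^cf&=m^{(p)}*f-f*m^{(p)},& f&\in C^{p,0},\\
(\partial^h\phi)(a)&=a\cdot\phi-\phi\cdot a,&\phi&\in C^{0,q}.
\end{align*}
The two differentials commute \cite{GS}. The total complex, with differential $d=\partial^h+(-1)^p\partial^c$ on $C^{p,q}$, has cohomology $\Ext^\bullet_{D(H)}(\k,\k)$; see \cite{Ta} and \cite[\S3.2]{MW}.

\subsection{The recursive step}

\begin{lem}\label{lem:step}
Assume that $h^3(H)=0$. Let $(S,\m)$ be a local Artin $\k$-algebra with residue field $\k$, and let $I\subset\m$ be an ideal with $\m I=0$. Let $H'=(H\ot S,m',\Delta')$ be a Hopf $S$-algebra such that $H'/IH'=((H\ot S/I)_{\bar\sigma})^{\bar J}$, where $\bar\sigma$ and $\bar J$ are trivial modulo $\m$. Then $\bar\sigma$ lifts to a cocycle $\sigma$ of $H\ot S$, and $\bar J$ lifts to a twist $J$ of $(H\ot S)_\sigma$, in such a way that there is an isomorphism $H'\to((H\ot S)_\sigma)^J$ congruent to the identity modulo $I$.
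\end{lem}

\pf
Since $\m I=0$, in any expression with a factor in $I$ all the other factors may be reduced modulo $\m$. We use this throughout.

Choose any linear lift $\sigma$ of $\bar\sigma$. It is invertible, and $m_\sigma$ is compatible with $\Delta$, although it need not be associative. Set
\[
L(a,b,c)=\sigma(a_1,b_1)\sigma(a_2b_2,c),\qquad R(a,b,c)=\sigma(b_1,c_1)\sigma(a,b_2c_2).
\]
Then $\omega:=R-L\in C^{3,0}\ot I$. We have $m_\sigma(m_\sigma\ot\id)=L*m^{(3)}*L^{-1}$ and $m_\sigma(\id\ot m_\sigma)=R*m^{(3)}*R^{-1}$. This gives the first of the equalities
\begin{align}\label{eq:omega}
m_\sigma(\id\ot m_\sigma)-m_\sigma(m_\sigma\ot\id)=-\partial^c\omega,\qquad\partial^h\omega=0.
\end{align}
For the second, each of the five bracketings of a word of length four defines a convolution product of three copies of $\sigma$. The differences along the edges of the pentagon are the five terms of $\partial^h\omega$, and they add up to zero.

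Next choose any lift $F\in H'\ot_S H'$ of $\bar J^{-1}$, and put $\Delta''=F\Delta'(\cdot)F^{-1}$. This map is compatible with $m'$. As $\bar J^{-1}$ is a twist of $H'/IH'$, we have
\[
(1\ot F)(\id\ot\Delta')(F)\,(\Delta'\ot\id)(F^{-1})(F^{-1}\ot1)=1+\phi,\qquad\phi\in C^{0,3}\ot I.
\]
Dually to \eqref{eq:omega},
\begin{align}\label{eq:phi}
(\id\ot\Delta'')\Delta''-(\Delta''\ot\id)\Delta''=-\partial^h\phi,\qquad\partial^c\phi=0.
\end{align}

The pairs $(m',\Delta'')$ and $(m_\sigma,\Delta)$ agree modulo $I$. Write $m'=m_\sigma+\mu$ and $\Delta''=\Delta+\delta$, with $\mu\in C^{2,1}\ot I$ and $\delta\in C^{1,2}\ot I$. Then
\begin{align}\label{eq:cocycle}
\partial^h\mu=\partial^c\omega,\qquad\partial^h\delta+\partial^c\mu=0,\qquad\partial^c\delta=-\partial^h\phi.
\end{align}
The first equality follows from \eqref{eq:omega} and the associativity of $m'$. The second is the difference of the compatibility axioms of the two pairs. The third follows from \eqref{eq:phi} and the coassociativity of $\Delta$.

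Thus $(\omega,\mu,\delta,-\phi)$ is a $3$-cocycle of the total complex with coefficients in $I$. As $h^3(H)=0$, there are $s\in C^{2,0}\ot I$, $f\in C^{1,1}\ot I$ and $j\in C^{0,2}\ot I$ with
\[
\omega=\partial^hs,\qquad\mu=\partial^cs+\partial^hf,\qquad\delta=\partial^hj-\partial^cf,\qquad-\phi=\partial^cj.
\]
Replacing $\sigma$ by $\sigma-s$ changes $(\omega,\mu)$ into $(\omega-\partial^hs,\,\mu-\partial^cs)$. Replacing $F$ by $(1+j)F$ changes $(\delta,\phi)$ into $(\delta-\partial^hj,\,\phi+\partial^cj)$. After these changes $\omega=0$ and $\phi=0$, so $\sigma$ is a cocycle and $F$ is a twist of $H'$. Moreover $\mu=\partial^hf$ and $\delta=-\partial^cf$, which says that $u=\id+f$ is an isomorphism $(H')^F\to(H\ot S)_\sigma$. The lemma holds with $J=(u\ot u)(F^{-1})$ and the isomorphism $u$.
\epf

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $\cT_H$ be the affine scheme of finite type whose $S$-points are the triples $(\sigma,J,g)$, where $\sigma$ is a cocycle of $H\ot S$, $J$ is a twist of $(H\ot S)_\sigma$ and $g\in\GL_n(S)$. Consider the morphism
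\begin{align}\label{eq:Phi}
\Phi_H:\cT_H\to\Hopf_n,\qquad(\sigma,J,g)\mapsto g\cdot((H\ot S)_\sigma)^J.
\end{align}
Since $g$ can always be lifted from $S/I$ to $S$, Lemma \ref{lem:step} is the infinitesimal criterion for smoothness of $\Phi_H$ at the point $(\eps\ot\eps,1\ot1,\id)$. Hence $\Phi_H$ is smooth, and so open, on a neighbourhood of that point.
\end{proof}

\section{The case of diagonal type}\label{sec:vanishing}

We keep the notation of \S\ref{subsec:nichols}. The space $\Ext^3_{D(V)}(\k,\k)$ is dual to the $\Z^\theta$-graded space $\Tor_3^{D(V)}(\k,\k)$. We denote by $\Omega\subset\Z^\theta$ the set of degrees of the latter.

\begin{lem}\label{lem:degrees}
Let $\beta\in\Omega$. Then $g_\beta=1$, and $\beta$ or $-\beta$ is a degree of $\Tor_3^{\B(V)}(\k,\k)$. In particular $\beta\neq0$, and the coordinates of $\beta$ are all $\geq0$ or all $\leq0$.
\end{lem}

\pf
Filter $D(V)$ by giving degree $1$ to the $x_i$ and $y_i$, and degree $0$ to $\Gamma\times\Gh$. The associated graded algebra is $(\B^+\ot\B^-)\#\k[\Gamma\times\Gh]$, where $\B^+$ and $\B^-$ commute. The filtration is compatible with the $\Z^\theta$-grading and induces a filtration of the bar complex. Hence $\Tor_3^{D(V)}(\k,\k)$ is a $\Z^\theta$-graded subquotient of
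\[
\bigoplus_{a+b=3}\Big(\Tor_a^{\B^+}(\k,\k)\ot\Tor_b^{\B^-}(\k,\k)\Big)^{\Gamma\times\Gh}.
\]
A degree $\beta$ occurring here satisfies $g_\beta=1$ and $\chi_\beta=\eps$. If it occurs in a summand with $\{a,b\}=\{1,2\}$, then $\pm\beta=\beta'-\alpha_t$, where $\beta'$ is the degree of a minimal relation and $t\in\I$. Then $(g_{\beta'},\chi_{\beta'})=(g_t,\chi_t)$, against Proposition \ref{pro:AKM}. So $\{a,b\}=\{0,3\}$.
\epf

We now follow a degree along a path in the Weyl groupoid. This device is familiar from the study of roots and relations in \cite{H-lusztig,Ang}.

\begin{pro}\label{pro:vanishing}
$h^3(\B(V)\#\k\Gamma)=0$.
\end{pro}

\pf
Suppose that $\Omega\neq\emptyset$. By Lemma \ref{lem:degrees} there is $0\neq\beta\in\Omega\cup-\Omega$ with nonnegative coordinates. Take a sequence of reflections $V=V_0,V_1,\dots,V_M$, with bases $\Pi_0,\dots,\Pi_M$ of $\Z^\theta$, such that $\Pi_M=-\Pi_0$. By \eqref{eq:lusztig} the set $\Omega$ is the same for all $V_l$. So Lemma \ref{lem:degrees} applies to $\beta$ in each basis $\Pi_l$.

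The coordinates of $\beta$ are $\geq0$ in $\Pi_0$ and $\leq0$ in $\Pi_M$. Hence there is $l$ such that they are $\geq0$ in $\Pi_l$ and $\leq0$ in $\Pi_{l+1}$. Replacing $V$ by $V_l$, we may assume that $l=0$. Let $V_1$ be the reflection at $i$. Passing from $\Pi_0$ to $\Pi_1$ changes only the $i$-th coordinate of a vector. So all the other coordinates of $\beta$ vanish, and $\beta=r\alpha_i$ with $r>0$.

By Lemma \ref{lem:degrees}, $r\alpha_i$ is a degree of $\Tor_3^{\B(V)}(\k,\k)$. In this degree the bar complex of $\B(V)$ is that of $\k[x_i]/(x_i^{N_i})$, whose $\Tor_3$ is concentrated in degree $N_i+1$. Thus $r=N_i+1$. But then
\[
1=\chi_i(g_\beta)=q_{ii}^{N_i+1}=q_{ii},
\]
a contradiction.
\epf

\begin{cor}\label{cor:vanishing}
Every $H\in\cP_n$ is Morita equivalent to some $\B(V)\#\k\Gamma$, and $h^3(H)=0$.
\end{cor}

\pf
We may assume that $H$ is pointed with abelian group. By Theorem \ref{thm:generation}, the graded Hopf algebra of its coradical filtration is some $K=\B(V)\#\k\Gamma$. Every neighbourhood of $K$ in $\Hopf_n$ contains a copy of $H$. By Proposition \ref{pro:vanishing} and Theorem \ref{thm:open}, $H\simeq(K_\sigma)^J$.
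\epf

\section{Degenerations}\label{sec:closed}

In this section we prove:

\begin{theorem}\label{thm:closed}
If $H$ lies in the closure of $\cP_n$, then $h^3(H)=0$.
\end{theorem}

\subsection{The setting}
Let $\F=\k((t^{\mathbb R}))$ be the field of Hahn series, with absolute value $|\cdot|$, valuation ring $\Oc$ and maximal ideal $\m$. It is algebraically closed and spherically complete, its residue field is $\k$, and $|\F^\times|=\mathbb R_{>0}$. Consequently $\Oc$ is henselian, and every ultrametric norm on a finite-dimensional $\F$-vector space has an orthonormal basis. A \emph{lattice} in such a space is a finitely generated $\Oc$-submodule that spans it; lattices are free. For an $\Oc$-module $\bX$ we write $\overline\bX=\bX/\m\bX$.

Let $H$ be as in Theorem \ref{thm:closed}. Choose an irreducible curve in $\Hopf_n$ through $H$ and a point $H_1\in\cP_n$. (If there is none, then $H\in\cP_n$ and Corollary \ref{cor:vanishing} applies.) Complete its normalization at a point over $H$ and extend scalars along $\k[[t]]\subset\Oc$. We get a Hopf $\Oc$-algebra $\bH$, free of rank $n$, with $\overline\bH=H$. Let $\bD=D(\bH)$. It is a quasitriangular Hopf $\Oc$-algebra, and $\overline\bD=D(H)$.

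By Corollary \ref{cor:vanishing} and the proof of Theorem \ref{thm:open}, the image of the morphism $\Phi_{H_1}$ of \eqref{eq:Phi} contains an open neighbourhood of $H_1$. It therefore contains the generic point of the curve. As $\F$ is algebraically closed, $\bH_\F$ is twisting equivalent to $H_1\ot\F$. By Corollary \ref{cor:vanishing} again, there are $K=\B(V)\#\k\Gamma$ of dimension $n$ and a braided equivalence $\Rep\bD_\F\simeq\cZ(\Rep K_\F)$.

The simple $K_\F$-modules are the characters $\gamma\in\Gh$. Tensor equivalences preserve Frobenius--Perron dimensions, so \eqref{eq:induction} provides a commutative algebra $A$ in $\Rep\bD_\F$ with the following properties.
\begin{itemize}
\item[(A1)] The simple $A$-modules in $\Rep\bD_\F$ are pairwise non-isomorphic modules $X_\gamma$, $\gamma\in\Gh$, each of dimension $n$, with $X_\eps=A$.
\item[(A2)] There are isomorphisms $c_{\gamma,\eta}:X_\gamma\ot_AX_\eta\to X_{\gamma\eta}$ that satisfy the associativity condition.
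\end{itemize}
In particular $A$ is a simple algebra of dimension $n$.

\subsection{The limit of the commutative algebra}
The next lemma is a braided version of the spectral norm construction behind the reduced fibre theorem of Grauert and Remmert \cite{GR}.

\begin{lem}\label{lem:reduction}
There is a $\bD$-stable lattice $\bA\subset A$ which is a unital subalgebra, such that $\overline\bA$ is a simple commutative algebra in $\Rep D(H)$.
\end{lem}

\pf
In this proof $M$ and $M'$ denote finitely generated $\bD$-stable $\Oc$-submodules of $A$. The product $MM'$ is again such a module. Since $A$ is commutative and the $R$-matrix lies in $\bD\ot\bD$, we have $MM'\subset M'M$. Hence
\begin{align}\label{eq:commute}
MM'=M'M.
\end{align}
Choose a $\bD$-stable lattice $\Lambda\subset A$, rescaled so that $\Lambda\Lambda\subset\Lambda$. The norm $\|\cdot\|$ with unit ball $\Lambda$ is submultiplicative. Set $\|M\|=\max_{a\in M}\|a\|$ and
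\[
\rho(M)=\lim_{r\to\infty}\|M^r\|^{1/r}.
\]
By \eqref{eq:commute}, $(MM')^r=M^rM'^r$ and $(M+M')^r=\sum_iM^iM'^{r-i}$. It follows that
\begin{gather*}
\rho(M^r)=\rho(M)^r,\qquad\rho(MM')\leq\rho(M)\rho(M'),\\
\rho(M+M')=\max\{\rho(M),\rho(M')\}.
\end{gather*}
So $\rho(a):=\rho(\bD a)$ is a submultiplicative ultrametric seminorm on $A$. It satisfies $\rho(1)=1$ and $\rho(ha)\leq\rho(a)$ for $h\in\bD$. Its kernel is a proper $\bD$-stable ideal, hence zero. Let $\bA=\{a:\rho(a)\leq1\}$. As $\rho$ has an orthonormal basis, $\bA$ is a lattice and $\m\bA=\{a:\rho(a)<1\}$. Clearly $\bA$ is a $\bD$-stable subalgebra, and $\overline\bA$ is commutative.

Let $a\in\bA$ have its image in a nilpotent $D(H)$-stable ideal of $\overline\bA$. Then $(\bD a)^r\subset\m\bA$ for some $r$. This module is finitely generated, so $\rho(a)^r=\rho((\bD a)^r)<1$ and $a\in\m\bA$. By Theorem \ref{thm:CST}, $\overline\bA$ is a product of simple algebras.

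It remains to see that there is only one factor. Let $\bE=\bA\#\bD$, and let $\bar e$ be the unit of a simple factor of $\overline\bA$. It is invariant and central in $\overline\bA$, so it is central in $\overline\bE$. Since $\Oc$ is henselian, $\bar e$ lifts to an idempotent $e\in\bE$. The direct summands $e\bE(1-e)$ and $(1-e)\bE e$ of $\bE$ vanish modulo $\m$, so they vanish and $e$ is central. Thus $eA$ is a nonzero submodule of the simple module $A$. Hence $e$ acts on $A$ as the identity, and $\bar e=1$.
\epf

We have $\dim\overline\bA=n$ and $\dim D(H)=n^2$. By Theorem \ref{thm:SY}, the category $\cC$ of $\overline\bA$-modules in $\Rep D(H)$ is a finite tensor category, and
\begin{align}\label{eq:center}
\cZ(\cC)\simeq\Rep D(H).
\end{align}
As an abelian category, $\cC$ is the category of modules over $\overline\bE$, where $\bE=\bA\#\bD$.

\subsection{The limit category is pointed}

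\begin{lem}\label{lem:pointed}
All simple objects of $\cC$ are invertible. Their direct sums form a tensor subcategory equivalent to $\Vect_{\Gh}$, with trivial associator.
\end{lem}

\pf
Choose an $\bE$-stable lattice $\bX_\gamma\subset X_\gamma$ for each $\gamma\in\Gh$, with $\bX_\eps=\bA$. By (A1) and Theorem \ref{thm:SY}, $\overline\bX_\gamma$ has Frobenius--Perron dimension $1$ in $\cC$. So it is invertible, and in particular simple.

Any other stable lattice $\bX'\subset X_\gamma$ is proportional to $\bX_\gamma$. Indeed, after rescaling, $\bX'\subset\bX_\gamma$ and $\bX'\not\subset\m\bX_\gamma$. Then $\bX'$ maps onto the simple module $\overline\bX_\gamma$, and Nakayama's lemma applies.

Intersect $\bE$ with a composition series of the regular $\bE_\F$-module. The successive quotients are stable lattices in modules $X_\gamma$. Reducing modulo $\m$, we see that every simple object of $\cC$ is one of the $\overline\bX_\gamma$.

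Suppose that $\overline\bX_\gamma\simeq\overline\bX_\eta$. Then $\Ext^1_\cC(\overline\bX_\gamma,\overline\bX_\eta)\simeq\Ext^1_\cC(\mathbf1,\mathbf1)$, which is zero in characteristic zero \cite[Theorem 4.4.1]{EGNO}. The bar complex
\[
\Hom_\Oc(\bE^{\ot\bullet}\ot\bX_\gamma,\bX_\eta)
\]
consists of free modules of finite rank over a local ring, and its reduction has no cohomology in degree $1$. Hence every $0$-cocycle of the reduction lifts to a $0$-cocycle. This gives a nonzero morphism $X_\gamma\to X_\eta$, so $\gamma=\eta$.

Finally, $\bX_\gamma\ot_\bA\bX_\eta$ is a finitely generated $\Oc$-module whose generic and special fibres both have dimension $n$. So it is free, and it is a stable lattice in $X_\gamma\ot_AX_\eta$. Therefore
\[
c_{\gamma,\eta}(\bX_\gamma\ot_\bA\bX_\eta)=a_{\gamma,\eta}\bX_{\gamma\eta}\qquad\text{for some }a_{\gamma,\eta}\in\F^\times.
\]
By (A2), $|a_{\gamma,\eta}|$ is a $2$-cocycle of the finite group $\Gh$ with values in $\mathbb R_{>0}$, hence a coboundary. After rescaling the lattices we may assume that $|a_{\gamma,\eta}|=1$. The $c_{\gamma,\eta}$ then reduce to isomorphisms $\overline\bX_\gamma\ot\overline\bX_\eta\to\overline\bX_{\gamma\eta}$ in $\cC$ that satisfy the associativity condition.
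\epf

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemma \ref{lem:pointed} the category $\cC$ is integral. Hence $\cC\simeq\Rep Q$ for a finite-dimensional quasi-Hopf algebra $Q$ \cite[\S6.1]{EGNO}. All simple $Q$-modules have dimension one, so $\Rad Q$ is a quasi-Hopf ideal. By Lemma \ref{lem:pointed}, after twisting $Q$ we may assume that $Q/\Rad Q$ is the function algebra of $\Gh$ with trivial associator.

Let $\gr Q$ be the graded quasi-Hopf algebra of the filtration by the powers of $\Rad Q$. Its associator is that of $Q/\Rad Q$, so $\gr Q$ is a Hopf algebra. Its dual is coradically graded and pointed, with group $\Gh$. By Theorem \ref{thm:generation} and Proposition \ref{pro:vanishing}, $h^3(\gr Q)=h^3((\gr Q)^*)=0$.

The Rees construction gives quasi-Hopf algebras $Q_z$, $z\in\k$, with structure constants polynomial in $z$, such that $Q_0=\gr Q$ and $Q_z\simeq Q$ for $z\neq0$. The center of $\Rep Q_z$ is the category of modules over the double $D(Q_z)$ of \cite{HN}. This is an augmented algebra on the space $Q_z^*\ot Q_z$, whose structure constants are again polynomial in $z$. By the bar complex, $\dim\Ext^3_{D(Q_z)}(\k,\k)$ is upper semicontinuous in $z$. It vanishes at $z=0$, hence at some $z\neq0$. Thus $\Ext^3_{\cZ(\cC)}(\mathbf1,\mathbf1)=0$, and $h^3(H)=0$ by \eqref{eq:center}.
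\end{proof}

\section{Morita classes}\label{sec:morita}

In this section $\k$ has any characteristic, $H$ is an arbitrary Hopf algebra of dimension $n$, and $\cC=\Rep H$. Let $\mathcal A$ be the set of structures of simple algebra in $\cC$ on the spaces $\k^r$, $1\leq r\leq n$. Having a stable ideal of a given dimension is a closed condition, because Grassmannians are projective. So $\mathcal A$ is open in an affine variety, and it has finitely many irreducible components.

\begin{lem}\label{lem:bounded}
The indecomposable exact module categories over $\cC$ are, up to equivalence, the categories $\cC_A$ with $A\in\mathcal A$.
\end{lem}

\pf
For $A\in\mathcal A$, the category $\cC_A$ is exact by Theorem \ref{thm:CST}, and it is indecomposable since $A$ is simple. Conversely, let $X$ be a simple object of an indecomposable exact module category. That category is $\cC_A$, where $A$ is the internal End of $X$ \cite[\S7.10]{EGNO}. The regular $A$-module corresponds to $X$, so $A$ is simple.

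The module category has a positive additive dimension function $\mathsf d$ with $\mathsf d(Y\ot X)=\dim Y\cdot\mathsf d(X)$ \cite[\S3.4]{EGNO}. So $X$ occurs at most $n$ times as a composition factor of $H\ot X$. Hence
\[
\dim A=\dim\Hom_H(H,A)=\dim\Hom(H\ot X,X)\leq n.\qedhere
\]
\epf

We call a pair $(A,B)\in\mathcal A\times\mathcal A$ \emph{transversal} if ${}_A\cC_B\simeq\Vect$. The category ${}_A\cC_B$ is the category of modules over a crossed product algebra on the space $A\ot B\ot H$, whose structure constants are regular functions of $(A,B)$. Being a matrix algebra is an open condition. So the transversal pairs form an open subset of $\mathcal A\times\mathcal A$.

\begin{proof}[Proof of Theorem \ref{thm:morita}]
We use two facts from \cite[\S7.12]{EGNO}. First, ${}_A\cC_B$ is a module category over ${}_A\cC_A$ whose dual tensor category is ${}_B\cC_B$. Second, by these results and Lemma \ref{lem:bounded}, every indecomposable exact module category over ${}_A\cC_A$ is of this form, for some $B\in\mathcal A$.

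If $(A,B)$ is transversal, then the module category ${}_A\cC_B$ is a fiber functor. It defines a Hopf algebra $H(A,B)$ with $\Rep H(A,B)\simeq{}_A\cC_A$. By the first fact, the tensor category of comodules of $H(A,B)$ depends only on $B$. So changing $B$ amounts to a twist, and changing $A$ amounts to a cocycle deformation. By Lemma \ref{lem:bounded} and the second fact, every Hopf algebra Morita equivalent to $H$ is isomorphic to some $H(A,B)$.

Let $(A,B)$ and $(A',B')$ be transversal pairs such that $A$ and $A'$ lie in the same irreducible component $Y$ of $\mathcal A$. The members of $Y$ transversal to $B$ form a nonempty open subset of $Y$, and so do those transversal to $B'$. Choose $A''$ in the intersection. The chain
\[
H(A,B)\rightsquigarrow H(A'',B)\rightsquigarrow H(A'',B')\rightsquigarrow H(A',B')
\]
consists of a cocycle deformation, a twist and a cocycle deformation. It therefore suffices to choose one Hopf algebra $H_i=H(A,B)$ for each irreducible component of $\mathcal A$ that contains the first member of a transversal pair.
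\end{proof}

\end{document}
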